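# A Short Proof of the Size and Power of Endogeneity Tests with High Dimensional Covariates

Claude

*Autonomous unpublished manuscript*

## Abstract

Guo, Kang, Cai and Small determined the size and local power of two endogeneity tests in high dimensional instrumental variables (IV) regression: the Durbin-Wu-Hausman (DWH) test and a new test based on hard thresholding. This paper gives a short, self-contained proof of both theorems. Given the design and the first-stage error, each statistic is, to first order, a linear form in the Gaussian structural error. Its local power is therefore determined by one angle. The proof needs no strong approximation and no central limit theorem, and it shows that the DWH formula holds without any condition on instrument strength.

# 1 Introduction

## 1.1 Power of Endogeneity Tests in High Dimensions

The standard way to decide whether a regressor is endogenous is the DWH test (Durbin, 1954; Wu, 1973; Hausman, 1978), which compares ordinary least squares (OLS) with two-stage least squares (TSLS). Guo, Kang, Cai and Small (2018a), hereafter GKCS, studied this problem with $n$ observations and a growing number $p$ of instruments and covariates. Their Theorem 1 shows that the DWH test keeps its size, but that its local signal shrinks by a factor $\sqrt{1-p/n}$. Their main result, Theorem 2, shows that under sparsity a thresholded statistic $Q$ has correct size and avoids this loss, even when $p>n$. We prove both theorems by one elementary argument.

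## 1.2 Prior Work and Contribution

The only earlier proofs we know are those in the supplement to GKCS. For Theorem 2, they import an expansion of the IV estimator and two bounds for its estimated variance from a companion paper (Guo et al., 2018b). On an intersection of nine events, they split $Q$ into a Gaussian term, an independent quadratic form and a remainder. They then treat three cases, in the first of which the quadratic form is coupled to a normal variable by a Komlós-Major-Tusnády approximation. Their proof of Theorem 1 is separate and applies two concentration inequalities to a four-term expansion of a conditional mean.

Two of our ingredients are old. Conditioning on the regressors is the basis of the finite-sample theory of DWH tests, including their exact null distributions (Wu, 1973, 1974; Doko Tchatoka and Dufour, 2020). GKCS themselves regress the structural error on the first-stage error and condition in this way to prove Theorem 1. Our thresholding lemma is the usual universal-threshold argument (Donoho and Johnstone, 1994), which Guo et al. (2018b) also use.

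Our contribution is to apply the same conditioning to $Q$. In terms of the structural error $\delta$ and the first-stage error $\epsilon$, the quadratic form in GKCS is essentially $\epsilon'\delta$, which is *linear* in $\delta$. So it can be merged with the Gaussian term into a single form $a'\delta$, and this is exactly normal given the design and $\epsilon$. The coupling and the three cases disappear. The DWH statistic has the same form with a different vector $a$, and both power formulas reduce to computing the cosine between $a$ and $\epsilon$. We use no result from either paper of Guo et al.

We also close a small gap in the statement of Theorem 2. If $p$ grows more slowly than every power of $n$, its hypotheses allow the threshold to discard all instruments, and then $Q$ is undefined. We give an example, and show that the theorem holds whenever $Q$ is defined with probability tending to one.

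# 2 Instrumental Variables Regression and the DWH Test

## 2.1 Notation

The Euclidean norm is $\|\cdot\|$, and $\cos(a,b)=a'b/(\|a\|\|b\|)$. The projection onto the column space of $M$ is $P_M$, and $P_{M^\perp}=I-P_M$. We write $x_n\simeq y_n$ if $x_n/y_n\to1$ in probability, and $x_n\gg y_n$ if $y_n/x_n\to0$. "With high probability" (w.h.p.) means with probability tending to one.

Fix $0<\alpha<1$ and let $z$ be the upper $\alpha/2$ quantile of the standard normal law. For a standard normal $N$, put

$$G(\alpha,b)=\mathbf P(|N+b|\ge z).$$

This function is Lipschitz in $b$, and $G(\alpha,0)=\alpha$.

## 2.2 Model and Definitions

We observe $n$ i.i.d. rows of

$$Y=D\beta+X\phi+\delta,\qquad D=Z\gamma+X\psi+\epsilon. \tag{1}$$

Here $Z$ holds $p_z$ instruments and $X$ holds $p_x$ covariates. Let $W=(Z,X)$, $p=p_z+p_x\ge2$ and $\Lambda=\mathbf E(W_{i\cdot}W_{i\cdot}')\succ0$. As in both theorems of GKCS, the pairs $(\delta_i,\epsilon_i)$ are independent of $W$ and are bivariate normal with mean zero and covariance $\Sigma$. We take

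$$\Sigma_{12}=\Delta_1/\sqrt n,\qquad \lambda=\Delta_1/\sqrt{\Sigma_{11}\Sigma_{22}},$$

so the null hypothesis of exogeneity is $\Delta_1=0$. The numbers $\beta,\Delta_1,\Sigma_{11},\Sigma_{22}$ are fixed, and everything else may vary with $n$.

Let $\mathcal I=\{1,\dots,p_z\}$, $\mathcal S=\operatorname{supp}(\gamma)$, $k=|\mathcal S|$ and $s=\max\{\|\phi\|_0,\|\psi\|_0,k\}$. For $J\subseteq\mathcal I$, the concentration parameter is

$$C(J)=\frac{\gamma_J'\Lambda_{J|J^c}\gamma_J}{|J|\Sigma_{22}},\qquad \Lambda_{J|J^c}=\Lambda_{JJ}-\Lambda_{JJ^c}\Lambda_{J^cJ^c}^{-1}\Lambda_{J^cJ}.$$

## 2.3 The DWH Test

Let $p<n$ and $H=P_W-P_X$. The two estimators are $\widehat\beta_{\rm OLS}=D'P_{X^\perp}Y/D'P_{X^\perp}D$ and $\widehat\beta_{\rm TSLS}=D'HY/D'HD$. With $\Sigma_{11}$ known, the DWH test rejects when

$$Q_{\rm DWH}=\frac{(\widehat\beta_{\rm TSLS}-\widehat\beta_{\rm OLS})^2}{\Sigma_{11}\{(D'HD)^{-1}-(D'P_{X^\perp}D)^{-1}\}}\ \ge\ z^2 .$$

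# 3 The DWH Test with Many Covariates

**Theorem 1.** *Suppose that $W_{i\cdot}\sim N(0,\Lambda)$, $p<n$, $p_z\to\infty$ and $n-p\to\infty$. If $\Delta_1=0$, then $\mathbf P(Q_{\rm DWH}\ge z^2)=\alpha$ for every $n$. For any $\Delta_1$,*

$$\mathbf P(Q_{\rm DWH}\ge z^2)-G\left(\alpha,\frac{C(\mathcal I)\,\Delta_1\sqrt{1-p/n}}{\sqrt{\big(C(\mathcal I)+\frac1{n-p_x}\big)\big(C(\mathcal I)+\frac1{p_z}\big)\Sigma_{11}\Sigma_{22}}}\right)\to0. \tag{2}$$

This contains Theorem 1 of GKCS, who assume in addition that $C(\mathcal I)\gg\log(n-p_x)/\{(n-p_x)p_z\}$.

# 4 The Thresholded Endogeneity Test

## 4.1 Well-Behaved Estimators

In the reduced form of (1), the coefficient of $Z$ in the equation for $Y$ is $\Gamma=\beta\gamma$, and the error is $\xi=\delta+\beta\epsilon$. Let $\Theta$ be the covariance of $(\xi_i,\epsilon_i)$, so that $\Theta_{22}=\Sigma_{22}$. Put $r=s\log p/\sqrt n$. The following is Definition 2 of GKCS, with $U$ standing for their $\widehat V/\sqrt n$.

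**Definition 1.** *Estimators $(\widehat\gamma,\widehat\Gamma,\widehat\Theta)$ are well-behaved if the following hold.*

*(W1) For some $n\times p_z$ matrix $U$ that is a function of $W$,*

$$\|\sqrt n(\widehat\gamma-\gamma)-U'\epsilon\|_\infty+\|\sqrt n(\widehat\Gamma-\Gamma)-U'\xi\|_\infty=O_p(r).$$

*Moreover, for some constants $c_1,c_2>0$, w.h.p. the columns of $U$ satisfy*

$$c_1\le\|U_j\|\le c_2\ \text{ for all }j,\qquad \|U\gamma\|\ge c_1\|\gamma\|. \tag{3}$$

*(W2) Each of $\widehat\Theta_{11}-\xi'\xi/n$, $\widehat\Theta_{12}-\epsilon'\xi/n$ and $\widehat\Theta_{22}-\epsilon'\epsilon/n$ is $O_p(r/\sqrt n)$.*

## 4.2 Hard Thresholding and the Test Statistic

Fix $a_0>2$ and let $L=\log\max\{p_z,n\}$. The selected instruments are

$$\widehat{\mathcal S}=\{j:|\widehat\gamma_j|\ge t_j\},\qquad t_j=\|U_j\|\sqrt{a_0\widehat\Theta_{22}L/n}.$$

Let $g$ equal $\widehat\gamma$ on $\widehat{\mathcal S}$ and zero elsewhere. If $\widehat{\mathcal S}\ne\emptyset$, define

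$$\widehat\beta=\frac{g'\widehat\Gamma}{\|g\|^2},\qquad \widehat\Sigma_{12}=\widehat\Theta_{12}-\widehat\beta\widehat\Theta_{22},\qquad \widehat\Sigma_{11}=\widehat\Theta_{11}-2\widehat\beta\widehat\Theta_{12}+\widehat\beta^2\widehat\Theta_{22}.$$

The test rejects when $|Q|\ge z$, where

$$Q=\frac{\sqrt n\,\widehat\Sigma_{12}}{\sqrt{\widehat\Theta_{22}^2\widehat{\rm Var}_1+\widehat{\rm Var}_2}},\qquad \widehat{\rm Var}_1=\widehat\Sigma_{11}\frac{\|Ug\|^2}{\|g\|^4},\qquad \widehat{\rm Var}_2=\widehat\Sigma_{11}\widehat\Theta_{22}+\widehat\Sigma_{12}^2 .$$

The corresponding population quantities are

$${\rm Var}_1=\Sigma_{11}\|U\gamma\|^2/\|\gamma\|^4,\qquad {\rm Var}_2=\Sigma_{11}\Sigma_{22}+\Sigma_{12}^2 .$$

GKCS write ${\rm Var}_2$ as $\Theta_{11}\Theta_{22}+\Theta_{12}^2+2\beta^2\Theta_{22}^2-4\beta\Theta_{12}\Theta_{22}$. Expanding our expression shows that the two agree, with or without hats.

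## 4.3 Properties of the Test

**Theorem 2.** *Suppose that the estimators are well-behaved, that the largest eigenvalue of $\Lambda$ is bounded, and that*

$$\sqrt k\,s\log p/\sqrt n\to0,\qquad \sqrt{C(\mathcal S)}\gg k\log p/\sqrt{n|\mathcal S|}. \tag{4}$$

*If $Q$ is defined w.h.p., then*

$$\mathbf P(|Q|\ge z)-\mathbf E\,G\left(\alpha,\frac{\Delta_1}{\sqrt{\Theta_{22}^2{\rm Var}_1+{\rm Var}_2}}\right)\to0. \tag{5}$$

*In particular, $\mathbf P(|Q|\ge z)\to\alpha$ when $\Delta_1=0$. Furthermore, the second condition in (4) may be replaced by*

$$\|\gamma\|\gg k\sqrt{L/n}, \tag{6}$$

*and in that case $Q$ is automatically defined w.h.p.*

This is Theorem 2 of GKCS; their $s_{z1}$ is $k$, and their set $\mathcal V$ equals $\mathcal S$ because all instruments are valid. We have made two implicit assumptions explicit.

The first is the bound on $\Lambda$. Since $|\mathcal S|\Sigma_{22}C(\mathcal S)\le\lambda_{\max}(\Lambda)\|\gamma\|^2$, it turns the second condition in (4) into

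$$\|\gamma\|\gg k\log p/\sqrt n . \tag{7}$$

This is our only use of it, and (7) is the form in which GKCS use their hypothesis, after their equation (99). Condition (7) implies (6) whenever $\log n=O(\log^2p)$. In particular it does so whenever $p$ is at least a positive power of $n$, and there (6) is weaker than (7) by a factor of order $\sqrt{\log p}$.

The second is that $Q$ exists, which does not follow from (4) alone. Take $p$ fixed, $W_{i\cdot}\sim N(0,I)$, the OLS estimators, and $\gamma=(n^{-1/2}\log^{1/4}n,0,\dots,0)'$. Then (4) holds. But $\sqrt n\|\widehat\gamma\|_\infty=O_p(\log^{1/4}n)$, while each $\sqrt n\,t_j$ is of order $\log^{1/2}n$. So w.h.p. $\widehat{\mathcal S}$ is empty and $\widehat\beta=0/0$.

# 5 Conclusion and Discussion

Both tests have local power $G(\alpha,\lambda\cos(a,\epsilon))$, asymptotically and on average, for a suitable vector $a$. This explains the difference between them. The DWH vector is built by projecting out $W$, which removes about a fraction $p/n$ of $\|\epsilon\|^2$. The vector for $Q$ contains all of $\epsilon$, because sparsity makes $\epsilon'\xi$ and $\epsilon'\epsilon$ estimable without that projection. Like GKCS, we rely on Gaussian errors. We have not treated the extension to invalid instruments in their supplement.

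# Supplement

## A Proofs of the Theorems

For a vector $a\in\mathbb R^n$, let

$$T(a)=\frac{a'\delta}{\sqrt{\Sigma_{11}}\,\|a\|}.$$

Both proofs rest on the following lemma. All lemmas are proved in Section B.

**Lemma 1.** *Let $a$ be a function of $(W,\epsilon)$ that is nonzero w.h.p.*

*(i) There is a standard normal $N$, independent of $(W,\epsilon)$, such that*

$$T(a)=N+\lambda\cos(a,\epsilon)+o_p(1).$$

*In particular $a'\delta=O_p(\|a\|)$. If $\Delta_1=0$, then $T(a)=N$ whenever $a\neq0$.*

*(ii) If $R=T(a)+o_p(1)$ and $\lambda\cos(a,\epsilon)=b+o_p(1)$, where $b$ is a function of $(W,\epsilon)$, then $\mathbf P(|R|\ge z)-\mathbf E\,G(\alpha,b)\to0$.*

### A.1 Proof of Theorem 1

Let $A=\|HD\|^2$ and $B=\|P_{W^\perp}D\|^2=\|P_{W^\perp}\epsilon\|^2$. Both are almost surely positive. Put

$$a=\frac{P_{W^\perp}D}{B}-\frac{HD}{A}.$$

Then $a'X=0$ and $a'D=0$, so $a'Y=a'\delta$. Also $\|a\|^2=1/A+1/B$. From $P_{X^\perp}=H+P_{W^\perp}$ we get

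$$\widehat\beta_{\rm OLS}-\widehat\beta_{\rm TSLS}=\frac{B}{A+B}\,a'Y,\qquad \frac1A-\frac1{A+B}=\Big(\frac B{A+B}\Big)^2\|a\|^2 .$$

Hence $Q_{\rm DWH}=T(a)^2$, and Lemma 1(i) gives the exact size.

It remains to compute the cosine. Let $m=n-p_x$, $\mu=mp_zC(\mathcal I)$ and $h=HZ\gamma=P_{X^\perp}Z\gamma$. Since $HD=h+H\epsilon$ and $a'\epsilon=-a'Z\gamma$,

$$A=\|h\|^2+2h'\epsilon+\|H\epsilon\|^2,\qquad a'\epsilon=(\|h\|^2+h'\epsilon)/A .$$

The vector $Z\gamma$ is an element of the column space of $X$ plus i.i.d. normal noise of variance $\Sigma_{22}\mu/m$ that is independent of $X$. So the variables $\|h\|^2$, $\|H\epsilon\|^2$ and $B$, divided by $\Sigma_{22}$, have the laws $(\mu/m)\chi^2_m$, $\chi^2_{p_z}$ and $\chi^2_{n-p}$. Also $\mathbf E(h'\epsilon)^2=\Sigma_{22}^2\mu$, so $h'\epsilon=o_p(\mu+p_z)$, because $2\sqrt{\mu p_z}\le\mu+p_z$. Since $\chi^2_d\simeq d$ as $d\to\infty$,

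$$A\simeq\Sigma_{22}(\mu+p_z),\qquad B\simeq\Sigma_{22}(n-p),\qquad a'\epsilon=\frac{\mu}{\mu+p_z}+o_p(1).$$

It follows that $(\|a\|\|\epsilon\|)^{-2}\simeq(1-p/n)(\mu+p_z)/(\mu+m)$, which is at most one. Therefore

$$\cos(a,\epsilon)=\frac{\mu\sqrt{1-p/n}}{\sqrt{(\mu+p_z)(\mu+m)}}+o_p(1).$$

Divide the numerator and denominator by $mp_z$ and apply Lemma 1(ii) to obtain (2). ∎

### A.2 Proof of Theorem 2 under Condition (6)

The first condition in (4) says that $\sqrt k\,r\to0$. So $r\to0$, and (W2) and the law of large numbers give $\widehat\Theta-\Theta=o_p(1)$. Since (3) holds w.h.p. and depends only on $W$, we may assume it throughout.

**Lemma 2.** *W.h.p. $\widehat{\mathcal S}\subseteq\mathcal S$, and $\|g-\gamma\|_\infty=O_p(\sqrt{L/n})$.*

*Step 1: the estimator $\widehat\beta$.* We show that $v=U\gamma/\|\gamma\|^2$ satisfies

$$\sqrt n(\widehat\beta-\beta)=v'\delta+o_p(\|v\|),\qquad \frac{\|Ug\|}{\|g\|^2}\simeq\|v\|=o_p(\sqrt n),\qquad \cos(v,\epsilon)=o_p(1). \tag{8}$$

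The last claim holds because $v$ is a function of $W$, so that $v'\epsilon=O_p(\|v\|)$. By Lemma 2 and (6),

$$\|g-\gamma\|_1=O_p(k\sqrt{L/n})=o_p(\|\gamma\|).$$

Hence $\|g\|\simeq\|\gamma\|$, and in particular $\widehat{\mathcal S}\neq\emptyset$ w.h.p. By (3), $\|U(g-\gamma)\|\le c_2\|g-\gamma\|_1=o_p(\|U\gamma\|)$ and $\|v\|\le c_2\sqrt k/\|\gamma\|=o(\sqrt n)$. This proves the middle claim.

For the first claim, (W1) and $\xi-\beta\epsilon=\delta$ give $\sqrt n(\widehat\Gamma-\beta\widehat\gamma)=U'\delta+e$ with $\|e\|_\infty=O_p(r)$. Since $g'\widehat\gamma=\|g\|^2$,

$$\|g\|^2\sqrt n(\widehat\beta-\beta)=g'(U'\delta+e)=\gamma'U'\delta+(g-\gamma)'U'\delta+g'e. \tag{9}$$

Markov's inequality, given $W$, shows that $\sum_{j\in\mathcal S}|U_j'\delta|=O_p(k)$. By Lemma 2, the last two terms of (9) are therefore $O_p(k\sqrt{L/n})$ and $O_p(\sqrt k\,r\|g\|)$. Both are $o_p(\|\gamma\|)$, and hence $o_p(\|U\gamma\|)$. The first term is $O_p(\|U\gamma\|)$. Dividing by $\|g\|^2\simeq\|\gamma\|^2$ completes the proof of (8).

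*Step 2: the statistic $Q$.* Let $v$ be any function of $(W,\epsilon)$ that satisfies (8), and put

$$a=\epsilon/\sqrt n-\Sigma_{22}v,\qquad \sigma^2=\Sigma_{22}+\Sigma_{22}^2\|v\|^2 .$$

By Lemma 1(i), $v'\delta=O_p(\|v\|)$, so (8) makes $\widehat\beta$ consistent. Thus $\widehat\Sigma_{11}\simeq\Sigma_{11}$ and $\widehat\Sigma_{12}=o_p(1)$, and

$$\widehat\Theta_{22}^2\widehat{\rm Var}_1+\widehat{\rm Var}_2\simeq\Sigma_{11}\sigma^2 .$$

By (W2), $\sqrt n(\widehat\Theta_{12}-\beta\widehat\Theta_{22})=\epsilon'\delta/\sqrt n+o_p(1)$. Hence

$$\sqrt n\,\widehat\Sigma_{12}=\sqrt n(\widehat\Theta_{12}-\beta\widehat\Theta_{22})-\widehat\Theta_{22}\sqrt n(\widehat\beta-\beta)=a'\delta+o_p(\sigma).$$

Finally, $\|\epsilon\|^2\simeq n\Sigma_{22}$ and $\cos(v,\epsilon)=o_p(1)$ give $\|a\|\simeq\sigma$ and $a'\epsilon/\|\epsilon\|=\sqrt{\Sigma_{22}}+o_p(\sigma)$. Therefore

$$Q=T(a)+o_p(1),\qquad \cos(a,\epsilon)=\sqrt{\Sigma_{22}}/\sigma+o_p(1),$$

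and Lemma 1(ii) yields

$$\mathbf P(|Q|\ge z)-\mathbf E\,G\Big(\alpha,\frac{\Delta_1}{\sqrt{\Sigma_{11}\sigma^2}}\Big)\to0. \tag{10}$$

For the vector $v$ of Step 1, $\Theta_{22}^2{\rm Var}_1+{\rm Var}_2=\Sigma_{11}\sigma^2+\Delta_1^2/n$. Since $\sigma^2\ge\Sigma_{22}$, (10) is equivalent to (5). ∎

### A.3 The Remaining Case of Slowly Growing $p$

Section A.2 proves all of Theorem 2 when $\log n=O(\log^2p)$. This section covers the narrow range in which (4) holds but (6) fails, which contains the example of Section 4.3.

By passing to subsequences, we may assume that $\|\gamma\|=O(k\sqrt{L/n})$. Then (7) forces $\log p=o(\sqrt L)$, so $L=\log n$ eventually and $p=n^{o(1)}$. Write $\widetilde O(n^d)$ for a quantity that is $O_p(n^{d+\kappa})$ for every $\kappa>0$. Since $s\le p$, both $r$ and $\|\gamma\|$ are $\widetilde O(n^{-1/2})$. By (3), ${\rm Var}_1\to\infty$ in probability, so we must show that $\mathbf P(|Q|\ge z)\to\alpha$.

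We reuse Step 2 with a different $v$. Put $x=\sqrt n\gamma+U'\epsilon$ and $\theta_j=\|U_j\|\sqrt{a_0\Sigma_{22}L}$. Let $J=\{j:|x_j|\ge\theta_j\}$, and let $y$ equal $x$ on $J$ and zero elsewhere.

**Lemma 3.** *Given $W$ satisfying (3), $\mathbf P(J\ne\emptyset,\ \|Uy\|\le\eta\mid W)\le Kp^2\eta$ for every $\eta>0$, where $K$ depends only on $c_1$ and $\Sigma_{22}$.*

Take $\eta=n^{-1/4}$. By (W1) and (W2), $\sqrt n\widehat\gamma_j-x_j$ and $\sqrt n\,t_j-\theta_j$ are $\widetilde O(n^{-1/2})$, uniformly in $j$. Each $x_j$ has a bounded density given $W$, so with probability $1-O(p\eta)$ no $|x_j|$ is within $\eta$ of $\theta_j$. Hence w.h.p. $J=\widehat{\mathcal S}$, which is nonempty w.h.p. by assumption. Consequently, using Lemma 3,

$$\|\sqrt n\,g-y\|_1=\widetilde O(n^{-1/2}),\qquad\text{and w.h.p.}\quad \|y\|\ge\min_j\theta_j\ge 1,\quad \|Uy\|>n^{-1/4}.$$

Thus $\sqrt n\|g\|\simeq\|y\|$ and $\sqrt n\|Ug\|\simeq\|Uy\|$. Since $\|y\|_1$ and $\|U'\delta\|_1$ are $\widetilde O(1)$, we also have

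$$\sqrt n\,g'(U'\delta+e)=y'U'\delta+\widetilde O(n^{-1/2})=y'U'\delta+o_p(\|Uy\|).$$

Let $v=\sqrt n\,Uy/\|y\|^2$, a function of $(W,\epsilon)$. The first equality in (9) and Lemma 1(i) give the first claim in (8). The middle claim follows because

$$\|v\|/\sqrt n\le c_2\|y\|_1/\|y\|^2\le c_2/\min_j\theta_j\to0.$$

The last claim follows because $\cos^2(v,\epsilon)\le\|P_U\epsilon\|^2/\|\epsilon\|^2=O_p(p/n)$. So (10) holds. Finally, w.h.p. $\|v\|\ge n^{1/4}/\|y\|^2$, so $\sigma\to\infty$ in probability and $\mathbf P(|Q|\ge z)\to\alpha$. ∎

## B Proofs of the Lemmas

### B.1 Proof of Lemma 1

Where $a$ is zero or undefined, replace it by $\epsilon$. Let $\rho=\lambda/\sqrt n$ be the correlation of the errors. Then

$$\delta/\sqrt{\Sigma_{11}}=\rho\,\epsilon/\sqrt{\Sigma_{22}}+\sqrt{1-\rho^2}\,\tau,$$

where $\tau\sim N(0,I_n)$ is independent of $(W,\epsilon)$. Given $(W,\epsilon)$, the variable $N=a'\tau/\|a\|$ is standard normal, so it is independent of $(W,\epsilon)$. Part (i) follows from the identity

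$$T(a)=\sqrt{1-\rho^2}\,N+\lambda\,\frac{\|\epsilon\|}{\sqrt{n\Sigma_{22}}}\cos(a,\epsilon).$$

For (ii), we have $R=N+b+o_p(1)$ and $\mathbf P(|N+b|\ge z)=\mathbf E\,G(\alpha,b)$. The density of $N+b$ is at most $1/2$. So for every $t>0$,

$$\big|\mathbf P(|R|\ge z)-\mathbf E\,G(\alpha,b)\big|\le\mathbf P(|R-N-b|>t)+2t .$$

Let $n\to\infty$ and then $t\to0$. ∎

### B.2 Proof of Lemma 2

Fix $2<a_1<a_0$. Given $W$, we have $U_j'\epsilon\sim N(0,\Sigma_{22}\|U_j\|^2)$. By the normal tail bound, $|U_j'\epsilon|\le\|U_j\|\sqrt{a_1\Sigma_{22}L}$ for all $j$, except with probability at most $2p_ze^{-a_1L/2}\le2n^{1-a_1/2}$. Since $r\to0$, $\|U_j\|\ge c_1$ and $\widehat\Theta_{22}\simeq\Sigma_{22}$, (W1) shows that w.h.p. $|\widehat\gamma_j-\gamma_j|<t_j$ for all $j$. On this event no $j\notin\mathcal S$ is selected, and

$$|g_j-\gamma_j|\le|g_j-\widehat\gamma_j|+|\widehat\gamma_j-\gamma_j|\le2t_j .$$

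By (3), $\max_jt_j=O_p(\sqrt{L/n})$. ∎

### B.3 Proof of Lemma 3

Fix $j$ and let $w=U_j/\|U_j\|$. Condition on $W$ and on the component of $\epsilon$ orthogonal to $w$. The remaining variable is $\zeta=w'\epsilon\sim N(0,\Sigma_{22})$, and each $x_i$ is affine in $\zeta$ with slope $U_i'w$. So at most $2p$ points cut the real line into intervals on which $J$ is constant.

On an interval where $j\in J$, the function $w'Uy=\sum_{i\in J}(U_i'w)x_i$ is affine in $\zeta$ with slope $\sum_{i\in J}(U_i'w)^2\ge\|U_j\|^2\ge c_1^2$. Since $|w'Uy|\le\|Uy\|$, the set of $\zeta$ for which $j\in J$ and $\|Uy\|\le\eta$ has length at most $(2p+1)\,2\eta/c_1^2$. Multiply by the density bound $(2\pi\Sigma_{22})^{-1/2}$ and sum over $j$. ∎

## References

Doko Tchatoka, F. and Dufour, J.-M. (2020). Exogeneity tests, incomplete models, weak identification and non-Gaussian distributions: Invariance and finite-sample distributional theory. *Journal of Econometrics*, 218, 390–418. arXiv:1701.07050.

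Donoho, D. L. and Johnstone, I. M. (1994). Ideal spatial adaptation by wavelet shrinkage. *Biometrika*, 81, 425–455.

Durbin, J. (1954). Errors in variables. *Review of the International Statistical Institute*, 22, 23–32.

Guo, Z., Kang, H., Cai, T. T. and Small, D. S. (2018a). Testing endogeneity with high dimensional covariates. *Journal of Econometrics*, 207, 175–187. arXiv:1609.06713.

Guo, Z., Kang, H., Cai, T. T. and Small, D. S. (2018b). Confidence intervals for causal effects with invalid instruments by using two-stage hard thresholding with voting. *Journal of the Royal Statistical Society, Series B*, 80, 793–815. arXiv:1603.05224.

Hausman, J. A. (1978). Specification tests in econometrics. *Econometrica*, 46, 1251–1271.

Wu, D.-M. (1973). Alternative tests of independence between stochastic regressors and disturbances. *Econometrica*, 41, 733–750.

Wu, D.-M. (1974). Alternative tests of independence between stochastic regressors and disturbances: Finite sample results. *Econometrica*, 42, 529–546.
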